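# Absence of Conduction Bands in the Hanoi Network HN3

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hanoi network HN3 is a chain with a hierarchy of long-range bonds. Numerical iteration of its exact renormalization group shows band gaps alternating with apparent conduction bands. We prove that no such bands exist. For every weight $y>0$ of the long bonds, the transmission through $N$ sites is at most $Ce^{-c\sqrt N}$ at all energies outside a set of Lebesgue measure zero. The spectrum of the infinite network has measure zero but Hausdorff dimension one. For $0<y<4$, which includes HN3 itself, the transmission is of order $1/\ln N$ on a set of energies of dimension one. Its integral over energy then tends to zero more slowly than any power of $N$.

## I. Introduction

A periodic wire conducts over whole intervals of energy, while a disordered one localizes its electrons. Deterministic structures without translation symmetry can do either, and calculations on finite samples need not reveal which.

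The Hanoi network HN3 [1] is such a structure. Boettcher, Varghese, and Novotny [2] reduced its tight-binding transmission problem to an exact renormalization group (RG) in three variables. They identified the band gaps with a steady state of the RG and derived the stretched-exponential approach to it. Between the gaps they found regions that still transmit at $N=2^{200}$. They left open whether these are true conduction bands. They also conjectured that the solutions of a certain singularity condition avoid the gaps. Later work with the same recursion determined Laplacian determinants [3], but to our knowledge the nature of the spectrum has remained unknown.

Spectra of measure zero are known for substitution chains [4,5], for the Schreier graphs of Grigorchuk's group [6], and recently for chains of graph tiles [7]. These proofs use $2\times2$ transfer matrices, which the long bonds of HN3 rule out. Sabot's theory [8] relates the spectra of self-similar lattices to rational maps in several variables, and several two-variable maps have been analyzed in depth [9,10]. Self-similarity alone does not appear to decide the measure: the basilica graphs are reported to have a Cantor spectrum of positive measure [11].

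Here we settle the question for HN3 and for all its weighted versions. Theorem 1 shows that the gaps have full measure. Theorem 2 shows that their complement has the largest possible dimension, and that transport on it can decay logarithmically. We borrow from Ref. [8] the fact that decimation preserves positive imaginary parts, and from smooth dynamics the method of hyperbolic times [12,13].

Section II defines the networks, and Sec. III rewrites the RG as an iteration of three means. Section IV states the results and gives the main arguments. Section V discusses them. The appendices contain the remaining proofs.

## II. Network Structure

The sites $n=0,1,2,\dots$ form a backbone with nearest-neighbor hopping $1$. For all $i,j\ge1$, a long bond of weight $y>0$ joins the sites
$$2^{i-1}(4j-3)\quad\text{and}\quad 2^{i-1}(4j-1).$$
HN3 proper has $y=1$.

We use both geometries of Ref. [2]. The *ring* has $N=2^{m+1}$ sites, with leads at $0$ and $N/2$. The *line* has $N=2^{m+1}+1$ sites, with leads at its ends. Long bonds that would leave the sample are omitted. The leads are chains with unit hopping, attached by unit bonds, and carry the energies $E=2\cos K$ with $0<K<\pi$. We write $T_N(E)$ for the transmission probability. The infinite network is described by the hopping matrix $A$ on the sites $n\ge1$.

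## III. The RG as an Iteration of Means

Consider a matrix with diagonal entries $\kappa$ on odd sites and $\kappa-2\lambda$ on even sites. Let it have entries $\tau$ between neighbors, $\lambda$ between consecutive even sites, and $-y$ on the long bonds. The odd sites form pairs with matrix $\begin{pmatrix}\kappa&-y\\-y&\kappa\end{pmatrix}$. Eliminating them reproduces the same form, with [2]
$$\kappa'=\kappa-2\lambda-\frac{2\tau^2}{\kappa-y},\qquad
\tau'=\lambda-\frac{\tau^2}{\kappa-y},\qquad
\lambda'=-\frac{y\tau^2}{\kappa^2-y^2}.\tag{1}$$
The initial values are $(\kappa_0,\tau_0,\lambda_0)=(E,-1,0)$. All iterates are regarded as meromorphic functions of $E$.

Introduce
$$p=\kappa-2\tau,\qquad q=\kappa+2\tau,\qquad r=\kappa-4\lambda,$$
and the means
$$\frac{2}{h_c(a,b)-c}=\frac1{a-c}+\frac1{b-c},\qquad h_\infty(a,b)=\frac{a+b}2 .$$
Since $h_c(p,q)=\kappa-4\tau^2/(\kappa-c)$ for finite $c$, Eq. (1) becomes
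$$p'=r,\qquad q'=h_y(p,q),\qquad r'=h_\infty(r,s),\qquad s\equiv h_{-y}(p,q).\tag{2}$$
We write $X_m=(p_m,q_m,r_m)$, so that $X_0=(E+2,E-2,E)$. The three *marks* $-y,y,\infty$ divide the circle $\mathbb R\cup\{\infty\}$ into three open *arcs*.

After $m$ steps the ring has two sites, with diagonal entries $\kappa_m$ and coupling $2\tau_m$. The line has three sites, with diagonal entries $(E+\kappa_m)/2-\lambda_m$ at its ends and $\kappa_m$ in the middle. Each lead contributes the self-energy $\zeta=e^{-iK}$. Separating the even and odd channels gives
$$T_N=\frac{(a-b)^2\sin^2K}{|a-\zeta|^2\,|b-\zeta|^2},\qquad
(a,b)=\begin{cases}(q_m,\;p_m)&\text{ring},\\[2pt]
\left(\dfrac{E+p_mq_m/\kappa_m}2,\;\dfrac{E+r_m}2\right)&\text{line}.\end{cases}\tag{3}$$

We will need more general initial conditions. Let $J$ be an open real interval and $\mathbb H$ the upper half-plane. A *Herglotz function over $J$* is meromorphic on $\mathbb C\setminus(\mathbb R\setminus J)$, is real or infinite on $J$, and maps $\mathbb H$ into $\mathbb H$. A triple of such functions is a *Herglotz curve*. The representation
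$$f(z)=a+\int\frac{1+xz}{x-z}\,d\nu(x),\qquad \nu\ge0,$$
gives the following standard facts.

- **(H1)** On $J$, such a function winds around the circle with positive speed. Its poles are simple, with negative residues.
- **(H2)** If $f$ and $g$ are Herglotz functions, so is $h_c(f,g)$. It equals $c$ at $t\in J$ exactly when $f(t)=c$ or $g(t)=c$, because residues cannot cancel.
- **(H3)** A family of such functions without poles in $J$ is normal on $\mathbb C\setminus(\mathbb R\setminus J)$ if its values at $i$ are bounded. The same holds if its values and derivatives at one point of $J$ are bounded.

By (H2), Eq. (2) maps Herglotz curves to Herglotz curves.

## IV. Analysis of the RG Equations

### A. The Steady State

Call a real point of a Herglotz curve *trapped* if $p_m,q_m,r_m$ lie in a common arc for some $m$. Trapped points form an open set. For the physical curve $X_0(E)$, we denote this set by $\mathcal G$ and its complement by $\Sigma$. The set $\Sigma$ is compact, since all $|E|>y+2$ are trapped at $m=0$.

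**Lemma 1.** *If $p,q,r$ lie in a closed disc in $\mathbb H$, or in a closed interval within one arc, their iterates stay there and converge to a common limit $M$. In the second case,*
$$|\tau_m|+|\lambda_m|\le C\exp(-c\,2^{m/2}).\tag{4}$$

*Proof.* The map $z\mapsto-1/(z-c)$ turns $h_c$ into the arithmetic mean, and preserves discs and intervals of the stated kind. Hence $h_c(a,b)$ lies in the given set, and in its interior unless $a=b$ is a boundary point.

If $p,q,r$ are not all equal, it follows that $r'$ is interior. After three steps all three entries are interior. Thus the size of the smallest enclosing set (hyperbolic radius or length) never increases, and it drops strictly within three steps unless it is zero. This size is a continuous function of the triple. Every limit point of the orbit therefore has size zero, and the orbit converges.

In the real case $M\ne\pm y$. Equation (1) then shows that $e_m=\max(|\tau_m|,|\lambda_m|)$ satisfies $e_{m+2}\le Ce_m^2$ for large $m$, which gives Eq. (4). ∎

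Thus $\mathcal G$ consists exactly of the energies that reach the steady state of Ref. [2] with a finite limit $\kappa_\infty=M\neq\pm y$.

We call a point at which some $r_m$ is infinite a *pole*. By (H2), all later $r_j$ are infinite there, so a pole is never trapped.

**Lemma 2.** *If a Herglotz curve has no pole in $J$, then $X_m(t)\to(M(t),M(t),M(t))$ at all but at most one $t\in J$. The function $M$ is analytic and strictly increasing. At most two points of $J$ are untrapped.*

*Proof.* By Lemma 1, $r_m$ converges on $\mathbb H$ to a function with values in $\mathbb H$. By (H3), the convergence extends across $J$ to a Herglotz function $M$. Then $p_m=r_{m-1}$ and $s_m=2r_{m+1}-r_m$ also tend to $M$. The relation
$$\frac1{q_m+y}=\frac2{s_m+y}-\frac1{p_m+y}$$
gives $q_m\to M$ wherever $M\ne-y$. Every point with $M\ne\pm y$ is therefore trapped. ∎

### B. Band-Edge Analysis

Suppose $r_m(t_0)=\infty$, and put $u=q_{m+1}(t_0)$. For $j>m$, Eq. (2) gives, at $t_0$,
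$$p_j=r_j=\infty,\qquad q_j-y=2^{\,j-m-1}(u-y).\tag{5}$$
We call the pole *regular* if $u\ne y,\infty$, *isolated* if $u=\infty$, and *exceptional* if $u=y$.

We also need an identity. Suppose $\kappa_n=-y$, with finite values at level $n-1$ and $\kappa_{n-1}\ne\pm y$. Eliminating $\tau_{n-1}^2$ between the first and last parts of Eq. (1) gives
$$r_n-y=-\frac{4y\,\lambda_{n-1}}{\kappa_{n-1}+y}.\tag{6}$$

**Lemma 3.** *A regular pole borders an interval of trapped points. An isolated pole borders such intervals on both sides. An exceptional pole is a limit of poles of the other two kinds.*

*Proof.* By (H1), the functions $p_j$ and $r_j$ tend to $+\infty$ on the left of $t_0$ and to $-\infty$ on the right. At a regular pole, Eq. (5) puts $q_j(t_0)$ in an unbounded arc for large $j$. On one side of $t_0$, the other two entries lie in that same arc. At an isolated pole, all three entries diverge together on each side.

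Now let $u=y$. For $j>m$, just to the right of $t_0$, the function $\kappa_j$ is near $-\infty$ and $q_j$ is slightly above $y$. Let $t_j$ be the first point to the right of $t_0$ with $\kappa_j=-y$, or the end of $J$ if there is none.

The Herglotz function $\kappa_j=(p_j+q_j)/2$ diverges wherever $p_j$ or $q_j$ does. Hence all three are finite on $(t_0,t_j]\cap J$, and there
$$\kappa_j\le-y,\qquad q_j>y,\qquad p_j<-3y.\tag{7}$$
In particular, $s_j$ is finite on $(t_0,t_j)$ and is infinite at $t_j$ if $t_j\in J$.

If the $t_j$ stayed away from $t_0$, some interval to the right of $t_0$ would contain no pole. Lemma 2 would then contradict Eq. (7). So there are indices $n\ge m+3$ with $t_n<\min(t_{n-1},t_{n-2})$ and $t_n$ arbitrarily close to $t_0$.

At such a point $t_n$, we have $\tau_{n-2}\ne0$ and $\kappa_{n-2},\kappa_{n-1}<-y$. Equation (1) gives $\lambda_{n-1}\ne0$, and Eq. (6) gives $p_{n+1}=r_n\ne y$. Equation (7) and (H2) give $q_{n+1}\ne y$. Thus $q_{n+2}\ne y$, and the pole of $r_{n+1}$ at $t_n$ is not exceptional. ∎

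Lemmas 2 and 3 together give the basic obstruction to a band:

> **Every Herglotz curve, over any interval, has trapped points.**

For the physical curve, the poles are precisely the solutions of $\kappa_m=-y$ with $\tau_m\ne0$. They lie in $\Sigma$, and by Lemma 2 they accumulate at every non-isolated point of $\Sigma$. This proves the conjecture of Ref. [2] for all solutions with $\tau_m\neq0$.

The band edges analyzed asymptotically in Ref. [2] correspond to regular poles. The points $E=\pm\sqrt3$ for $y=1$ appeared there to lie inside bands. They are exceptional poles, by Eq. (6) with $\lambda_0=0$.

### C. Absence of Conduction Bands

**Theorem 1.** *For every $y>0$, the set $\Sigma$ has Lebesgue measure zero. For $E\in(-2,2)\setminus\Sigma$, the ring satisfies*
$$T_N(E)\le Ce^{-c\sqrt N},$$
*with $c,C>0$ depending on $E$ and $y$. The same holds for the line, apart from countably many energies. In both geometries, $\int_{-2}^2T_N\,dE\to0$.*

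*Proof.* Suppose that $\Sigma$ has positive measure. In Appendix A we construct a Lebesgue density point $E_0$ of $\Sigma$, a sequence of levels $n\to\infty$, and scales $\eta_n\to0$ such that
$$X_n(E_0+\eta_nt)\longrightarrow Y(t)\tag{8}$$
locally uniformly, where $Y$ is a Herglotz curve over $(-1,1)$.

By Sec. IV B, some interval of points of $Y$ is trapped at a level $l$. Choose $t_*$ in this interval so that no function arising in these $l$ steps equals a mark. This excludes only a discrete set. The $l$-fold RG map is then continuous at $Y(t_*)$.

Consequently $E_0+\eta_nt\in\mathcal G$ for all large $n$ and all $t$ in a fixed neighborhood of $t_*$. A fixed fraction of $(E_0-\eta_n,E_0+\eta_n)$ thus lies outside $\Sigma$. This contradicts the choice of $E_0$.

For the ring, $a-b=4\tau_m$ in Eq. (3), so the bound follows from Eq. (4). For the line, $a-b=2\lambda_m-2\tau_m^2/\kappa_m$, and the same bound holds if $M(E)\ne0$. By Lemma 2, $M$ has at most one zero in each component of $\mathcal G$. The last claim follows by dominated convergence, since $T_N\le1$. ∎

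### D. Residual Transmission

For $y\ge4$, every $|E|<2$ is trapped at $m=0$. Below this threshold, which was observed in Ref. [2], a substantial set of energies escapes the decay of Theorem 1. We write $f\asymp g$ when $f/g$ stays between two positive constants.

**Theorem 2.** *For every $y>0$, the set $\Sigma$ has Hausdorff dimension one. If $0<y<4$, then in both geometries:*

*(a) the energies $E\in(-2,2)$ at which $T_N(E)\asymp1/\ln N$ as $N\to\infty$ form a set of Hausdorff dimension one;*

*(b) $\int_{-2}^2T_N\,dE=N^{-o(1)}$.*

On the untrapped side of a regular pole, the renormalized backbone is much stronger than the long bonds. The RG is then close to the angle doubling of the plain chain, as noted in Ref. [2]. In Appendix B we construct sets of orbits, of dimension arbitrarily close to one, along which the squared backbone strength grows linearly with the number of RG steps. This proves the theorem near any regular pole. In Appendix C we show that a regular pole exists for every $y>0$, and that one lies in $(-2,2)$ when $y<4$.

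### E. Spectrum of the Infinite Network

**Corollary.** *The spectrum of $A$ differs from $\Sigma$ by at most a countable set. It therefore has measure zero and Hausdorff dimension one, and $A$ has no absolutely continuous spectrum.*

*Proof.* Exclude the countably many $E$ at which some $\kappa_j=\pm y$. Then $E-A$ is invertible if and only if its $m$-fold decimation is. For $E\in\mathcal G$, the decimated matrix converges in norm to $M-yB$, where $B$ exchanges the ends of each long bond. Since $B^2=1$ and $M\ne\pm y$, this limit is invertible.

Conversely, let $A_m$ be $A$ with the multiples of $2^m$ deleted. The end-site entry given in Sec. III implies
$$\kappa_m-2\lambda_m=z-2\langle1|(z-A_m)^{-1}|1\rangle .$$
Strong convergence of $A_m$ gives $M(z)=z-2\langle1|(z-A)^{-1}|1\rangle$ on $\mathbb H$. By Eq. (5) and Lemma 1, $M$ is unbounded in the gaps bordering regular and isolated poles, so these poles belong to the spectrum. By Lemmas 2 and 3, they accumulate at every non-isolated point of $\Sigma$. ∎

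## V. Summary and Discussion

Any positive weight on the long bonds destroys the conduction band of the chain. The gaps then have full measure, and the transmission decays at least as fast as a stretched exponential at almost every energy. The decisive fact is Eq. (6), whose right-hand side vanishes identically for the plain chain $y=0$.

Theorem 2 shows why this is hard to see numerically. The integrated transmission obeys no power-law bound, and on a set of full dimension $T_N$ falls only as the inverse number of RG steps. Some energies do not decay at all. For $y=1$ and $E=\pm\sqrt3$, Eqs. (3) and (5) give $T_N=1/5$ for every sufficiently long line.

We have not determined the precise rate at which the integrated transmission vanishes. Our arguments also do not cover HN5, whose additional bonds change the form of Eq. (2).

## Appendix A: Magnification at a Typical Energy

We prove Eq. (8) under the assumption that $\Sigma$ has positive measure.

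### 1. Expansion

On the circle we use the chordal distance, and for functions the corresponding speed:
$$[a,b]=\frac{|a-b|}{\sqrt{(1+a^2)(1+b^2)}},\qquad f^\#=\frac{df/dE}{1+f^2}.$$
For $h=h_c(a,b)$, with $a,b,h\ne c$,
$$h^\#=w_aa^\#+w_bb^\#,\qquad w_a=\frac{[h,c]^2}{2[a,c]^2},\qquad w_b=\frac{[h,c]^2}{2[b,c]^2},\tag{A1}$$
$$w_a+w_b\ge1+\tfrac14[a,b]^2[h,c]^2.\tag{A2}$$
To check these formulas, rotate the circle so that $c=\infty$. Then $w_a=(1+a^2)/[2(1+h^2)]$ and $w_a+w_b=1+(a-b)^2/[4(1+h^2)]$.

Let $\delta_j(E)$ be the least distance from a mark of the *six functions of step $j$*, namely $p_j,q_j,r_j,s_j,q_{j+1},r_{j+1}$. We discard the countably many energies at which some $\delta_j$ vanishes. Put $\xi_j=(p_j^\#,q_j^\#,r_j^\#)$, and let $u_j$ and $U_j$ be its least and greatest entries.

By Eqs. (A1) and (A2), $\xi_{j+1}=\mathsf A_j\xi_j$, where $\mathsf A_j$ has the sign pattern
$$\begin{pmatrix}0&0&+\\+&+&0\\+&+&+\end{pmatrix}.$$
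Its nonzero entries are at least $\delta_j^4/4$, and its row sums lie between $1$ and $\delta_j^{-4}$. All entries of $\mathsf A_{j+1}\mathsf A_j$ are therefore at least $(\delta_j\delta_{j+1})^4/16$. Hence
$$u_{j+1}\ge u_j,\qquad U_{j+1}\le\delta_j^{-4}U_j,\qquad U_j\le16(\delta_j\delta_{j+1})^{-4}u_{j+2}.\tag{A3}$$

Suppose $E\in\Sigma$ and $\delta_j,\delta_{j+1},\delta_{j+2}\ge\delta$. Either $p_j$ and $q_j$ lie in different arcs, or $s_j$ lies in their common arc and $r_j$ does not. The pair in different arcs is at least $\delta$ apart. In both cases Eq. (A2) gives $r_{j+1}^\#\ge(1+\delta^6/8)u_j$. Two further steps give
$$u_{j+3}\ge e^{4\gamma}u_j,\qquad e^{4\gamma}\equiv1+\delta^{14}/128.\tag{A4}$$

### 2. Choice of the energy and the levels

Let $d\omega=dE/[\pi(1+E^2)]$. Let $f$ be a rational Herglotz function and $S$ an interval of the circle. Then $\omega\{f\in S\}$ equals the harmonic measure of $S$ seen from $f(i)$. This is Löwner's lemma, obtained by applying the Poisson formula to that harmonic measure composed with $f$.

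By Lemma 1, the values at $i$ of all our functions lie in one compact disc in $\mathbb H$. Thus, uniformly in $j$,
$$\omega\{\delta_j<\delta\}\le C\delta,\qquad \int\ln_+(\delta'/\delta_j)\,d\omega\le C\delta'.$$
Define
$$\psi_j=12\cdot\mathbf 1_{\{\delta_j<\delta\}}+\sigma^{-1}\ln_+(\delta'/\delta_j),\qquad \sigma=\gamma/14.$$
Choose first $\delta$ and then $\delta'$ so small that $\int\psi_j\,d\omega\le\omega(\Sigma)/2$ for all $j$. By Fatou's lemma, $\liminf_n n^{-1}\sum_{j<n}\psi_j<1$ on a subset of $\Sigma$ of positive measure. Fix a density point $E_0$ of $\Sigma$ in this subset.

At $E_0$, the sums $\sum_{j<n}(1-\psi_j)$ are unbounded above. At each of their infinitely many record times $n$,
$$\sum_{j=n-l}^{n-1}\psi_j\le l\qquad(1\le l\le n).$$
These are the hyperbolic times of Refs. [12,13]. The inequality implies $\delta_{n-l}\ge\delta'e^{-\sigma l}$. It also implies that at most $l/12$ of the last $l$ steps have $\delta_j<\delta$.

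At least $l/4-1$ disjoint triples of steps therefore satisfy Eq. (A4), and $u_{n-l}\le e^{-\gamma(l-4)}u_n$. In particular, $u_n\to\infty$. With Eq. (A3), we obtain
$$U_{n-l}\le Ce^{(8\sigma-\gamma)l}\,u_n\qquad(0\le l\le n),\tag{A5}$$
where $C$ is independent of the record time $n$.

### 3. Bounded distortion

Put $\eta_n=\eta/u_n$, with $\eta$ a small constant, and let $J_n=[E_0-\eta_n,E_0+\eta_n]$. Consider the largest subinterval containing $E_0$ on which the six functions of every step $j<n$ have at most twice their speed at $E_0$. Below, $\delta_j$, $u_j$ and $U_j$ are evaluated at $E_0$.

On this subinterval, each function of step $j=n-l$ moves by at most
$$2\eta_n\delta_j^{-4}U_j\le C\eta\,e^{(12\sigma-\gamma)l}\le C'\eta\,e^{-\sigma l}\,\delta_j .$$
For small $\eta$, none of them reaches a mark. Moreover, each weight in Eq. (A1) changes by a factor $\exp[O(\eta e^{-\sigma l})]$.

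Every speed is a linear combination of the initial speeds, with products of these positive weights as coefficients. Each speed therefore changes by a total factor $e^{O(\eta)}$, which is below $3/2$ for small $\eta$. By continuity, the subinterval is all of $J_n$.

The components of $X_n(E_0+\eta_nt)$ thus have no poles in $(-1,1)$. Their values at $t=0$ are bounded, since $\delta_{n-1}\ge\delta$. By Eq. (A5), their derivatives at $t=0$ lie between $\eta$ and $C\eta$. By (H3), a subsequence converges. The limiting components are nonconstant, so they form a Herglotz curve. This proves Eq. (8).

## Appendix B: Orbits near a Regular Pole

Let $E_*$ be a regular pole. We prove that $\Sigma$ has dimension one in every neighborhood of $E_*$, and that Theorem 2(a,b) holds if $|E_*|<2$.

### 1. Weak-coupling coordinates

Put $P=p-y$, $Q=q-y$, $x=\kappa-y$, $W=-PQ$, and $\mu=4\lambda/y$. The RG reads
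$$P'=x-y\mu,\qquad Q'=-\frac Wx,\qquad \mu'=-\frac{x^2+W}{x(x+2y)}.\tag{B1}$$
If $W>0$, then $p$ and $q$ lie on opposite sides of $y$. An energy with $W_j>0$ for all large $j$ therefore belongs to $\Sigma$.

For $W>0$, write $W=v^2$, $x=v\cot\theta$, and $\varepsilon=y/v$, with $\theta$ defined modulo $\pi$. Then
$$v'=v\sqrt{1-\varepsilon\mu\tan\theta},\qquad
\cot\theta'=\frac{\cot2\theta-\varepsilon\mu/2}{\sqrt{1-\varepsilon\mu\tan\theta}},$$
$$\mu'=-\frac1{\cos\theta\,(\cos\theta+2\varepsilon\sin\theta)}.\tag{B2}$$
For $\theta$ away from $\pi/2$, bounded $\mu$, and small $\varepsilon\ge0$, this is a smooth map of $(\theta,\varepsilon,\mu)$, with
$$\theta'=2\theta+O(\varepsilon),\qquad \varepsilon'=\varepsilon+O(\varepsilon^2),\qquad \mu'=-\sec^2\theta+O(\varepsilon).\tag{B3}$$
At $\varepsilon=0$, its Jacobian in the order $(\varepsilon,\theta,\mu)$ is triangular, with diagonal $(1,2,0)$. Given $\sigma>0$, use the norm $\max(|\Delta\varepsilon|/a,|\Delta\theta|,a|\Delta\mu|)$. For small $a$, and then small enough $\varepsilon$, the map has local Lipschitz constant at most $2+\sigma$.

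Near $E_*$, at a fixed high level, $P$ has a simple pole while $Q$ is finite and nonzero. Approach $E_*$ from the side where $W>0$. Then $\varepsilon\to0$ and $\theta\to0$ with $\theta\ne0$. One level later, we also have $\mu\to-1$.

While $|\theta|\le\pi/4$ and $|\mu|\le3$, Eq. (B2) gives
$$\theta'=2\theta[1+O(\varepsilon)],\qquad \varepsilon'=\varepsilon[1+O(\varepsilon\theta)],\qquad |\mu'|\le3.$$
Thus $|\theta|$ grows geometrically, while $\varepsilon$ changes by a total factor close to one. Iterate until $|\theta|$ first reaches $\pi/4$ on a short interval ending at $E_*$.

For any $\varepsilon_*>0$, this produces a compact interval $J_0$, arbitrarily close to $E_*$, and a level with the following properties. On $J_0$ we have $\varepsilon\le\varepsilon_*$ and $|\mu|\le3$, and $\theta$ sweeps either $[\pi/8,\pi/4]$ or $[-\pi/4,-\pi/8]$. We count levels from this one.

### 2. The drift

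The first-order change of $W$ can be removed by setting $Z=W+2yQ$. Equation (B1) gives
$$Z_{j+1}-Z_j=\frac{yQ_j\,[(\mu_j+1)P_j-Q_j]}{x_j}.$$
It also gives $\mu_j+1=(Q_j+2y)/(x_{j-1}+2y)$ and $x_{j-1}=P_j+y\mu_{j-1}$. Substitution yields the exact identity
$$Z_{j+1}-Z_j=y^2\,\frac{Q_j\,[2P_j-(\mu_{j-1}+2)Q_j]}{x_j\,(x_{j-1}+2y)}.\tag{B4}$$

Keep the angles away from $0$ and $\pi/2$, and put $t_j=\tan\theta_j$. Up to $O(\varepsilon)$, we have $P_j/v_j=1/t_{j-1}$, $Q_j/v_j=-t_{j-1}$, and $\mu_{j-1}+2=1-t_{j-2}^2$. Using Eq. (B3), the fraction in Eq. (B4) becomes
$$-2t_jt_{j-1}(1+t_{j-1}t_{j-2})+O(\varepsilon)=G(2\theta_{j-2})+O(\varepsilon),$$
where
$$G(\alpha)=-2(\sec2\alpha-1)\sec\alpha=\frac{4(1-\cos\alpha)}{\cos2\alpha}+4(\sec\alpha-\sec2\alpha).\tag{B5}$$
The last term telescopes along any orbit of the doubling map. We call the first term $\hat G(\alpha)$.

### 3. Target orbits with positive drift

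Fix integers $\ell\ge3$ and $n_0$, and put $R=\lfloor\sqrt{n_0}\rfloor$. Form binary words from $n_0$ blocks of length $\ell$, followed by the ending $0001^R$. Each block starts with $01$ and has $\ell-2$ free digits. The words have length $L=\ell n_0+3+R$.

Let $\Theta$ consist of the angles $\vartheta=\pi\times0.b_1b_2\ldots$ whose digits are a fixed prefix followed by infinitely many such words. Use the prefix $001$ or $110$, according to the range swept on $J_0$. Then $\Theta$ lies in the interior of that range, modulo $\pi$.

The set $\Theta$ is self-similar, with dimension
$$D=(\ell-2)n_0/L.$$
It contains at least $c2^{Dn}$ points with mutual distances at least $2^{-n}$. Runs of equal digits are bounded. Hence all angles $\vartheta_j=2^j\vartheta$ stay at a distance at least $2d>0$ from $0$ and $\pi/2$.

The poles of $\hat G$ lie at $\alpha/2\pi=1/8,3/8,5/8,7/8$. The angle $2\vartheta_j$ is close to one of them only if a long run begins at the digit $b_{j+4}$. Apart from the runs $1^R$, all runs have length at most $\ell+1$.

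It follows that $\hat G(2\vartheta_j)\ge-C2^\ell$, except possibly when the digits $b_{j+1}b_{j+2}\ldots$ start with the ending $0001^R$. In that case $2\vartheta_j$ lies just below $\pi/4$, and $\hat G(2\vartheta_j)\ge c2^R$. Here $c$ and $C$ are absolute constants.

The sum of $\hat G$ over one word is thus at least $c2^R-C2^\ell L$, which exceeds $L$ for large $n_0$. Uniformly on $\Theta$, we conclude that
$$n-C\le\sum_{j<n}G(2\vartheta_j)\le Cn.\tag{B6}$$
Taking first $\ell$ and then $n_0$ large makes $D>1-\sigma$.

### 4. Shadowing the targets

Choose $\rho\ll d$ and then $\varepsilon_*\ll\rho$. Put $B_0=\max(3,2/\sin^2d)$. For $\vartheta\in\Theta$, we construct nested compact intervals $I_n\subset J_0$ on which
$$|\theta_j-\vartheta_j|\le\rho,\qquad 0<\varepsilon_j\le2\varepsilon_*,\qquad |\mu_j|\le B_0\qquad(j\le n).$$
We also require $\theta_n-\vartheta_n$ to equal $-\rho$ and $\rho$ at the two ends of $I_n$. The choice of $J_0$ provides $I_0$.

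Given $I_n$, Eq. (B3) shows that $\theta_{n+1}-\vartheta_{n+1}$ runs from below $-\rho$ to above $\rho$. This provides the subinterval $I_{n+1}$. Equation (B3) also preserves the bound on $\mu$.

It remains to control $\varepsilon$. For $2\le j\le n$, Eq. (B4) gives
$$Z_{j+1}-Z_j=y^2\,[G(2\vartheta_{j-2})+O(\rho+\varepsilon_*)].$$
We have $Z_j=v_j^2[1+O(\varepsilon_*)]$ and $v_0\ge y/\varepsilon_*$. The first two steps change $v$ only by a factor $1+O(\varepsilon_*)$. For small $\rho$ and $\varepsilon_*$, Eq. (B6) therefore yields
$$\tfrac12v_0^2+\tfrac14y^2n\le v_{n+1}^2\le2v_0^2+Cn.\tag{B7}$$
In particular $\varepsilon_{n+1}\le2\varepsilon_*$, which closes the induction.

Choose $E(\vartheta)\in\bigcap_nI_n$. This energy lies in $\Sigma$, and $v_n^2\asymp n$ along its orbit.

### 5. Dimension and transmission

Let $E'\in J_0$ satisfy
$$|E'-E(\vartheta)|\le c(2+\sigma)^{-n},\tag{B8}$$
with $c$ small. By the Lipschitz bound, the two orbits remain within $\varepsilon_*$ of each other, in the weighted norm, through level $n$. In particular, $|\theta_j(E')-\vartheta_j|\le2\rho$ for $j\le n$.

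If $E'$ satisfies Eq. (B8) for two targets $\vartheta$ and $\vartheta'$, their doubling orbits stay within $4\rho$ through level $n$. Therefore
$$|\vartheta-\vartheta'|\le4\rho\,2^{-n}.\tag{B9}$$
The map $\vartheta\mapsto E(\vartheta)$ is thus injective, and its inverse is Hölder continuous with exponent $\ln2/\ln(2+\sigma)$. Its image has dimension at least
$$(1-\sigma)\,\frac{\ln2}{\ln(2+\sigma)},$$
which tends to one as $\sigma\to0$.

Now suppose $|E_*|<2$. Along the orbits just considered,
$$\{p,q\}=\{y+v\cot(\theta/2),\;y-v\tan(\theta/2)\},$$
$$r=v[\cot\theta+O(\varepsilon)],\qquad pq/\kappa=-v[\tan\theta+O(\varepsilon)].$$
In either geometry, $|a|$, $|b|$, and $|a-b|$ in Eq. (3) are all of order $v$. Hence $T_N\asymp v_n^{-2}$, where $N\asymp2^n$. At $E(\vartheta)$, Eq. (B7) gives $T_N\asymp1/\ln N$. This proves part (a).

Throughout the interval (B8), Eq. (B2) gives $v_{j+1}\le v_j+C$, so $T_N\ge c/n^2$. By Eq. (B9), at least $c2^{Dn}$ of these intervals are disjoint. Therefore
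$$\int_{-2}^2T_N\,dE\ge\frac{c}{n^2}\left(\frac{2^{1-\sigma}}{2+\sigma}\right)^n.$$
Since $\sigma>0$ is arbitrary and $T_N\le1$, part (b) follows.

## Appendix C: Existence of Regular Poles

We use the variables of Eq. (B1), with the original numbering of levels. A solution of $x_n=-2y$ is a regular pole if
$$P_n,Q_n<0,\qquad P_n\ne Q_n,\qquad x_{n-1}>0,\qquad \mu_{n-1}>0.\tag{C1}$$
Indeed, $\tau_n\ne0$ gives $r_{n+1}=\infty$. Equations (B1) and (6) make both $Q_{n+1}$ and $P_{n+1}$ negative. Their harmonic mean $Q_{n+2}$ is then finite and nonzero.

### 1. Case $0<y<2$

At $E=-y$, we have $r_1=\infty$ and
$$Q_2=\frac{4y(1-y^2)}{2y^2-1}.$$
This pole is regular unless $y=1$ or $y=1/\sqrt2$.

For these two values, take $x_0=E-y\in(-1,0)$. Then $x_1=x_0-2/x_0>0$ and $\mu_1>0$, while
$$P_2=x_0-\frac2{x_0+2y}<0,\qquad Q_2=-\frac{4-x_0^2}{x_1}<0.$$
The sum $P_2+Q_2$ is below $-4y$ at $x_0=-1$, and tends to $-1/y>-4y$ as $x_0\to0$. Hence $x_2=-2y$ has a solution in the interval.

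Equality $P_2=Q_2$ at this solution would require $P_2=-2y$, that is, $x_0=\sqrt2-2y$. For $y=1/\sqrt2$, this point is outside the interval. For $y=1$, it gives $Q_2=1/\sqrt2-2\ne-2$. Thus Eq. (C1) holds.

### 2. Case $y\ge2$

We show that regular poles accumulate at $E_0=y-2$, which lies in $(-2,2)$ when $y<4$.

At $E_0$, we have $q_j=y$ for all $j\ge1$. The values $p_1=y-2$ and $r_1=y-2-1/(y-1)$ lie in $(-y,y)$. Moreover,
$$y-s_j=\frac{2y}{p_j+3y}\,(y-p_j).$$
Hence $p_j$ and $r_j$ remain in $(-y,y)$, and $\min(p_j,r_j)$ does not decrease. The prefactor stays uniformly below one, so both tend to $y$.

For $j\ge1$, let $e_j$ be the first zero of $x_j$ to the right of $E_0$. On $(E_0,e_j]$, we have $-y<x_j\le0$ and $P_j<0<Q_j$, and $s_j$ is finite. The first pole of $Q_{j+1}$ to the right of $E_0$ is at $e_j$, so $e_{j+1}<e_j$.

In fact $e_j\to E_0$. Otherwise there would be a pole-free interval on which $p_j<y<q_j$ for all $j\geq 1$. This would force $M\equiv y$, contradicting Lemma 2.

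Fix a large $j$. On $(e_j,e_{j-1})$, we have $x_j>0$ and $\mu_j>0$. The functions $P_j$ and $P_{j+1}$ are finite and increasing on $[E_0,e_{j-1}]$. At $e_{j-1}$,
$$P_j=-y\mu_{j-1}<0,\qquad P_{j+1}=\tfrac12(P_j+s_{j-1}-y)<0,$$
because $s_{j-1}<\kappa_{j-1}=y$ there. Both are therefore negative throughout the interval. They are also close to zero, since they exceed their values at $E_0$.

On $(e_j,e_{j-1})$, the function $Q_{j+1}$ is negative and rises from $-\infty$ to $2P_j(e_{j-1})$. Hence $x_{j+1}$ rises from $-\infty$ to a value close to zero, and passes through $-2y$. At that point $P_{j+1}>-2y>Q_{j+1}$, so Eq. (C1) holds with $n=j+1$. This completes the proof of Theorem 2.
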